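\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}
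\newcommand{\np}[1]{\Vert#1\Vert_{\bar p}}
\newcommand{\innp}[1]{\langle#1\rangle}
\allowdisplaybreaks

\begin{document}
\title[Drift Estimation of Fractional Langevin Equations]{Sharp Minimax Drift Estimation of Langevin Equations with Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact local asymptotic minimax risk, constant included, for the nonparametric estimation of the drift of a $d$-dimensional Langevin equation from one long trajectory, when the noise is a fractional Brownian motion with any Hurst parameter $H\in(0,1)$. The risk is the sum of a Pinsker term, in which the dimension is replaced by $d-2+1/H$, and a long memory term of order $T^{2H-2}$, which is carried by a single Gaussian vector. Our approach is to replace the Skorokhod integral of the least squares method by an It\^o integral that can be computed from the data. It rests on a pathwise coercivity inequality for causal filters and on a local equilibrium theorem, which identifies the Fisher information as an operator of order $2-1/H$.
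\end{abstract}
\maketitle

\section{Introduction}
Consider the Langevin equation
\begin{equation}\label{model}
\mathrm{d}X_t=b(X_t)\dif t+\sigma\dif B_t,\qquad X_0=x_0\in\R^d,
\end{equation}
where $\sigma$ is an invertible matrix and $B$ is a $d$-dimensional fractional Brownian motion with known Hurst parameter $H\in(0,1)$. When $d=2$ and $b$ is multiplication by a complex number, this is the fractional model of the Chandler wobble studied by Chen, Hu and Wang \cite{CHW}. Following Hu and Nualart \cite{HN}, they proved that the least squares estimator of this number is consistent and asymptotically normal for $\frac12\le H<\frac34$; see \cite{AACZ} for smaller $H$. For $H\neq\frac12$ that estimator contains a Skorokhod integral, whose evaluation requires the unknown drift. In this paper we determine how accurately the whole function $b$ can be recovered from the path $(X_t)_{0\le t\le T}$ alone.

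For parametric drifts, likelihood methods were developed in \cite{KL,TV,LNT,Chiba}. Much less is known about the nonparametric problem. Saussereau \cite{Sau} studied the consistency of kernel estimators. For $d=1$, $H>\frac12$ and $\sup b'<0$, Comte and Marie \cite{CM} obtained a squared error of order $T^{-2(1-H)/3}$, with an estimator that needs either a Skorokhod integral or a second path driven by the same noise. Marie \cite{Marie} constructed a computable estimator from many short independent paths, and \cite{ANPS} treats the stationary density. For $H=\frac12$, in contrast, the minimax risk is known with its exact constant \cite{DK,Str}, in the spirit of Pinsker's theorem \cite{Pin}. We prove such a theorem for all $H$ and $d$.

Fix $\beta>1$, $R>0$ and a nonempty bounded open set $K\subset\R^d$. Let $b_0$ be a smooth drift, with bounded derivatives of all positive orders, such that
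\begin{equation}\label{hairer}
\innp{b_0(x)-b_0(y),x-y}\le C-c|x-y|^2
\end{equation}
for some $c,C>0$. This covers the linear drift of \cite{CHW} and drifts with any number of wells. By \cite{Hai}, equation \eqref{model} with drift $b_0$ has a unique stationary solution. Its marginal law has a continuous positive density $p_0$ (see \cite{LPS}, or Lemma~\ref{occ} below). Write $a(D)$ for the Fourier multiplier with symbol $a(\xi)$, and $W^{\beta,2}$ for the Sobolev space. Define
\begin{gather*}
\mathcal B_\eta=\big\{b_0+\theta+g:\ \theta\in\R^d,\ g\in W^{\beta,2}(\R^d;\R^d),\ \norm{|D|^\beta g}_{L^2}\le R,\ |\theta|+\norm g_\infty+\Lip g\le\eta\big\},\\
\mathcal R_T(\eta)=\inf_{\hat b}\sup_{b\in\mathcal B_\eta}\E_b\norm{\hat b-b}^2_{L^2(K)},
\end{gather*}
where the infimum is over all estimators based on $(X_t)_{0\le t\le T}$. Put $d_H=d-2+1/H>0$ and
\begin{gather}
\II(\xi)=\frac{2^{\frac1{2H}-1}\,\Gamma(\frac1{2H})}{\Gamma(2H+1)\Gamma(2-2H)\sin^2(\pi H)}\,|\sigma^\top\xi|^{2-\frac1H},\qquad
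\lambda_H=\frac{2H\,\Gamma(3-2H)\Gamma(H+\frac12)}{\Gamma(\frac32-H)},\label{info}\\
\mathsf V=\frac{\tr(\sigma\sigma^\top)}{(2\pi)^d}\int_K\frac{\mathrm dx}{p_0(x)}\int_{|\xi|\le1}\frac{\mathrm d\xi}{\II(\xi)}.\nonumber
\end{gather}
Our main result is the following.

\begin{thm}\label{main}
For every $H\in(0,1)$ and $d\ge1$,
\[
\lim_{\eta\to0}\limsup_{T\to\infty}\Big|\frac{\mathcal R_T(\eta)}{r_T}-1\Big|=0,
\]
where
\begin{equation}\label{rT}
r_T=\Big(\frac{(2\beta+d_H)R^2}{d_H}\Big)^{\frac{d_H}{2\beta+d_H}}\Big(\frac{\beta\,\mathsf V}{(\beta+d_H)T}\Big)^{\frac{2\beta}{2\beta+d_H}}+\lambda_H|K|\tr(\sigma\sigma^\top)\,T^{2H-2}.
\end{equation}
\end{thm}

\begin{remark}
The proof shows that the Fisher information near the point $x$ and the frequency $\xi$ is $Tp_0(x)\II(\xi)(\sigma\sigma^\top)^{-1}$. For $H=\frac12$ we have $\II=1$ and $d_H=d$, and we recover Pinsker's formula. The first term of \eqref{rT} decays more slowly than in the Brownian case if $H<\frac12$, and faster if $H>\frac12$. The second term dominates exactly when
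\begin{equation}\label{elbow}
(2H-1)\beta>(1-H)d_H.
\end{equation}
The thresholds $H=\frac14$ and $H=\frac34$ of the least squares theory play no role.
\end{remark}

The first difficulty is to find a usable estimating equation. The normal equations of least squares are formally $\int v(X)(\dot X-b(X))\dif t=0$, with $v$ in a space of test functions. They are centered if read in the sense of Skorokhod, but not if read pathwise. Let $\alpha=H-\frac12$ and let $\partial^\alpha$ be the Riemann--Liouville derivative, which essentially turns $\dot B$ into white noise. We use instead
\begin{equation}\label{heur}
\int_0^T\partial^{-\alpha}[v(X)]\ \partial^{\alpha}[\dot X-b(X)]\dif t=0.
\end{equation}
Both operators involve only the past, so the noise term is an It\^o integral. The bilinear form in \eqref{heur} has the symbol $e^{\mi\pi\alpha\,\mathrm{sgn}\,\omega}$, with real part $\sin\pi H>0$. Thus it is coercive along every path. To gain efficiency, we modify \eqref{heur} so that it approaches the likelihood equation in the band of time frequencies that determines the risk. The resulting estimator $\hat b_T$ (Definition~\ref{est}) is found by solving one linear system.

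The second difficulty is to analyse this system, whose size is a power of $T$, for a process with long memory. We do so by conditioning over short time lags. This uses neither mixing nor contractivity, and it yields a global result as well. Let $\Sigma(\beta,L)$ be the set of drifts such that, for all $x$,
\begin{equation}\label{class}
\Lip b\le L,\qquad \innp{b(x),x}\le L-|x|^2/L,\qquad \norm b_{W^{\beta,2}(\{y:|y-x|<1\})}\le L(1+|x|).
\end{equation}

\begin{thm}\label{global}
Let $H\in(0,1)$ and $\varphi_T=T^{-\beta/(2\beta+d_H)}$. There is a Wiener integral $\Xi_T$ of $B$, with law $\mathcal N(0,\lambda_H(T-2)^{2H-2}\mathrm{Id})$, such that for large $T$
\[
\sup_{b\in\Sigma(\beta,L)}\E_b\norm{\hat b_T-b-\sigma\Xi_T}^2_{L^2(K)}\le C\varphi_T^2.
\]
In particular, under \eqref{elbow}, $T^{1-H}(\hat b_T-b)$ converges in law in $L^2(K)$ to a constant function whose value has law $\mathcal N(0,\lambda_H\sigma\sigma^\top)$.
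\end{thm}

\begin{remark}
\begin{itemize}
\item[1)] For large $L$ we have $\mathcal B_1\subset\Sigma(\beta,L)$. Hence the minimax risk over $\Sigma(\beta,L)$ has the exact order $\varphi_T^2+T^{2H-2}$. We do not consider discrete observations or adaptation to $\beta$.
\item[2)] A similar separation of smoothness and memory is known in regression with a design independent of the errors \cite{Efr,Yang}. There the first term does not depend on $H$. Here the design is driven by the noise.
\item[3)] The coercivity of one-sided fractional operators is a standard tool in numerical analysis \cite{ER}. Our lower bound follows the usual scheme of localized priors and the van Trees inequality \cite{GN,GL}. Its proof also uses the device of \cite{FP} of altering the drift over a short final interval.
\end{itemize}
\end{remark}

\section{Preliminaries: causal filters and conditional densities}\label{prelim}
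Throughout, $b\in\Sigma(\beta,L)$ and $T$ is large. Sections \ref{prelim} and \ref{local} use only the first two conditions of \eqref{class} and a bound on $|b(0)|$. For constants $h_*>0$ and $\kappa>0$, put
\[
h=h_*T^{-1/(2\beta+d_H)},\qquad \tau=h^{1/H},\qquad \rho=h^{1-d},\qquad S=T^\kappa .
\]
The letters $c,C$ denote positive constants that do not depend on $T$, $b$ or $\kappa$. The number $\kappa$ is chosen last, so small that each of the finitely many products $S^CT^{-c}$ below is again at most $T^{-c}$, with a new $c$. Note that
\[
Th^{2\beta}\asymp h^{-d_H}\asymp T\varphi_T^2,\qquad Th^d\ge T^c,\qquad 1\le\rho\le T^{-c}h^{-d_H}\le T^{1-c}.
\]

A quantity is \emph{negligible} if it is $O(T^{-q})$ for every $q$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability, uniformly in $b$. We write $Z\prec Z'$ if, for every $\varepsilon>0$, $Z\le T^\varepsilon Z'$ w.o.p. Polynomially many such events may be intersected. In this way, by using a grid of mesh $T^{-q}$, we make estimates simultaneous in points, times and lags without further comment.

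We realize $B$ through a two-sided Brownian motion $W$, whose increments generate the filtration $(\F_t)$:
\[
B_t=\frac{c_H}{\Gamma(\alpha+1)}\int_\R\big((t-s)_+^\alpha-(-s)_+^\alpha\big)\dif W_s,\qquad c_H^2=\Gamma(2H+1)\sin\pi H .
\]
The operator $\partial^\alpha$ is based at $0$. It is a fractional integral when $\alpha<0$.

\begin{lem}\label{white}
The observed process $Y=\partial^\alpha(X-x_0)$ satisfies
\[
\mathrm dY_t=\big(\partial^\alpha[b(X)](t)+\Upsilon_t\big)\dif t+c_H\sigma\dif W_t,
\]
where $\Upsilon$ is an $\F_0$-measurable Gaussian process that does not depend on $b$, and $\E|\Upsilon_t|^2\le C/t$.
\end{lem}
\begin{proof}
For $t\ge0$ we have $B=c_H\partial^{-\alpha}W+\bar B$, with $\bar B_t=\E[B_t|\F_0]$. The process $\bar B$ is smooth on $(0,\infty)$, and $\bar B'_t$ and $t\bar B''_t$ have standard deviations $O(t^{H-1})$. Differentiating
\[
\partial^\alpha\bar B(t)=\frac{t^{1-\alpha}}{\Gamma(1-\alpha)}\int_0^1(1-s)^{-\alpha}\bar B'_{ts}\dif s
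\]
gives a variable with standard deviation $O(t^{-1/2})$. Finally, $b(X)$ is H\"older continuous of some order greater than $\alpha$, so $\partial^\alpha[b(X)]\in L^2(0,T)$.
\end{proof}

Suppose that $\F_0$ is observed too. Then $Y-\int\Upsilon$ is a process of diffusion type, and its drift is square integrable for every path $X$ with the above H\"older regularity. By Girsanov's theorem \cite[Theorem 7.7]{LS}, the laws for different Lipschitz drifts are equivalent. In a model $b+\sum_j\theta_jg_j$ the log-likelihood is quadratic in $(\theta_j)$, and the Fisher information of $\theta_j$ is
\begin{equation}\label{fisher}
c_H^{-2}\,\E\int_0^T|\sigma^{-1}\partial^\alpha[g_j(X)]|^2\dif t .
\end{equation}

Let $F$ be analytic in $\{\mathrm{Re}\,z>0\}$. We write $F(\partial)$ for the operator on functions of time with Fourier multiplier $F(\mi\omega)$. If $F$ is bounded, this operator is causal. Hence $\norm{F(\partial)f}_T\le\sup|F|\,\norm f_T$, where $\norm\cdot_T$ is the norm of $L^2(-\infty,T)$. Unmarked norms and inner products are those of $L^2$ on the whole time axis or the whole spatial domain. Fix an integer $n\ge1$ and define
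\begin{align*}
A_n(z)&=\Big(\frac1{nz}+\frac n{n+z}\Big)^{2\alpha},& A(z)&=\tau^{2\alpha}A_n(\tau(z+1))&&\text{if }\alpha>0,\\
A_n(z)&=\Big(\frac1{nz}+1\Big)^{2\alpha},& A(z)&=\tau^{2\alpha}A_n(\tau z)&&\text{if }\alpha\le0.
\end{align*}
The expressions in parentheses have positive real part. So $|\arg A|\le\pi|\alpha|$, that is, $\mathrm{Re}\,A\ge\sin(\pi H)|A|$. Put $J=z^\alpha A^{1/2}$ and $U=z^\alpha A$. With constants depending on $n$,
\begin{equation}\label{size}
\begin{aligned}
|J|&\asymp|z/(z+1)|^\alpha,&|A|&\asymp|z+1|^{-2\alpha}&&\text{if }\alpha>0,\\
|J|&\asymp|1+\tau z|^\alpha,&|A|&\le\tau^{2\alpha}=h^{2-1/H}&&\text{if }\alpha\le0.
\end{aligned}
\end{equation}
We abbreviate $U(\partial)f$ to $Uf$, and we set
\[
\EE(g,f)=\int_{-\infty}^T(\partial^\alpha g)\,(Uf)\dif t .
\]

\begin{lem}\label{sector}
The form $\EE$ extends continuously to real $g,f\in L^2(\R)$, and
\[
0\le\EE(f,f)\le C\norm f^2,\qquad |\EE(g,f)|^2\le C\,\EE(g,g)\,\EE(f,f).
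\]
If $F$ is analytic and $|F|\le a|J|$ in the right half-plane, then $\norm{F(\partial)f}_T^2\le Ca^2\EE(f,f)$. In particular, $\norm{Uf}_T^2\le C\sup|A|\,\EE(f,f)$.
\end{lem}
\begin{proof}
By density we may assume that $\phi=\partial^\alpha f$ and $\psi=\partial^\alpha g$ belong to $L^2$. Let $\norm\phi_A=\norm{A^{1/2}(\partial)\phi}$ and $\phi_T=\phi\one_{(-\infty,T]}$. By causality, $\EE(g,f)=\innp{\psi_T,A(\partial)\phi_T}$, so that $|\EE(g,f)|\le\norm{\psi_T}_A\norm{\phi_T}_A$. Moreover
\[
\sin(\pi H)\norm{\phi_T}_A^2\le\EE(f,f)=\innp{\phi_T,A(\partial)\phi}\le\norm{\phi_T}_A\norm{J(\partial)f}.
\]
Since $J$ is bounded, the first assertions follow. For the last one, write $F(\partial)f=(F/J)(\partial)A^{1/2}(\partial)\phi$. Causality then gives $\norm{F(\partial)f}_T\le a\norm{\phi_T}_A$.
\end{proof}

Let $\TT=\R^d/(8\log T)\mathbb Z^d$. Let $V_\Omega$ be the space of real trigonometric polynomials on $\TT$ with frequencies $|\xi|\le\Omega$, and put
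\[
V=V_{S/h},\qquad V'=V_{2/(hS)},\qquad I=[1,T-1],\qquad f_v(t)=v(X_t)\one_I(t).
\]
Let $w$ be the probability density on $I$ proportional to $((t-1)(T-1-t))^{-\alpha}$, and let $\Xi_T=\int_Iw\dif B$. Note that $\norm w\le CT^{-1/2}$. By \cite{NVV}, $\Xi_T\sim\mathcal N(0,\lambda_H|I|^{2H-2}\mathrm{Id})$, and $\theta+\sigma\Xi_T$ is sufficient for $\theta$ when the increments of $\theta t+\sigma B_t$ are observed on $I$. The analogous statement holds on any interval. Finally, fix an even function $k\in C_c^\infty(\R^d;[0,1])$ that equals $1$ near $0$.

\begin{defn}\label{est}
For $1\le i\le d$, let $\tilde b_i\in V$ be the solution of
\begin{equation}\label{system}
\EE(f_{\tilde b_i},f_v)+\rho\innp{\tilde b_i,v}=\int_0^TUf_v\dif Y^i\qquad\text{for all }v\in V.
\end{equation}
The estimator is
\[
\hat b_T=k(hD)\tilde b+\int_Iw(t)\big(\mathrm dX_t-\tilde b(X_t)\dif t\big).
\]
\end{defn}

By Lemma~\ref{sector},
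\[
[v]^2=\EE(f_v,f_v)+\rho\norm v^2
\]
defines a Hilbert norm on $V$, so \eqref{system} has a unique solution. Its right side is an It\^o integral. Since the laws of $X$ are equivalent, this integral is the same function of the path for every $b$.

The next lemma is a continuous-time version of the matrix martingale inequalities of \cite{Tro}.

\begin{lem}\label{conc}
Let $(Q_t)$ be an adapted process of symmetric matrices of size at most $T^C$, defined on a bounded interval, with $0\preceq Q_t\preceq\mathrm{Id}$. Let $r>0$, $0<a\le1$ and $\bar Q_t=\E[Q_t|\F_{t-r}]$. Then w.o.p.
\[
\pm\int(Q_t-\bar Q_t)\dif t\preceq a\int\bar Q_t\dif t+\frac{r\log^2T}{a}\,\mathrm{Id}.
\]
\end{lem}
\begin{proof}
Put $Q'_t=\pm a(Q_t-\bar Q_t)-a^2\bar Q_t$. We have $\log\E[e^{\pm aQ_t}|\F_{t-r}]\preceq(\pm a+a^2)\bar Q_t$. By Lieb's theorem, the map $N\mapsto\tr\exp(N_0+\log N)$ is concave. Successive conditioning therefore gives $\E\tr\exp\sum_jQ'_{u+jr}\le T^C$ for each $u\in[0,r)$. Averaging over $u$ and using the convexity of $\tr\exp$, we get $\E\tr\exp(r^{-1}\int Q'_t\dif t)\le T^C$. Markov's inequality finishes the proof.
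\end{proof}

\begin{lem}\label{moments}
All moments of $X_t$ are bounded uniformly in $t$, and w.o.p.\ $\sup_{t\le T}|X_t|\le\log T$. There is a ball $K_0$ such that, w.o.p., $X$ spends in $K_0$ at least $7/8$ of every subinterval of $[0,T]$ of length at least $\Lambda=\exp\sqrt{\log T}$.
\end{lem}
\begin{proof}
Let $O$ be the stationary solution of $\mathrm dO=-O\dif t+\sigma\dif B$, and let $Z=X-O$. Then $Z'=b(Z+O)+O$, and \eqref{class} gives $(|Z|^q)'\le-c|Z|^q+C_q(1+|O|^q)$ for $q\ge2$. The first two claims follow, because w.o.p.\ $\sup_{t\le T}|O_t|\le(\log T)^{3/4}$.

The covariance of $O$ is $O(|t|^{2H-2})$ \cite{CKM}, so it lies in $L^{q/2}(\R)$ for large $q$. By Young's inequality, $\int\phi\,O\dif t$ then has bounded variance as $\phi$ ranges over the unit ball of the dual of $L^q$. Gaussian concentration gives, w.o.p., $\norm O_{L^q(I')}\le C|I'|^{1/q}+\log T$ for all intervals $I'\subset[0,T+1]$ with integer endpoints. Integrating the differential inequality, we obtain $\int_{I'}|X_t|^q\dif t\le C|I'|$ whenever $|I'|\ge\Lambda$. This implies the last claim.
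\end{proof}

In view of this lemma, we do not distinguish between $X_t$ and its image in $\TT$.

\begin{lem}\label{dens}
Let $0<\delta\le1$ with $e^{L\delta}\le3/2$, and let $q_t$ be the density of $X_t$ given $\F_{t-\delta}$.
\begin{itemize}
\item[\textup{(i)}] For $0\le s<t$, the density of $X_t$ given $\F_s$ is at most $C(1\wedge(t-s))^{-Hd}$.
\item[\textup{(ii)}] $q_t$ is within a factor $1+O(\delta)$ of a function with Lipschitz constant at most $C_\delta$.
\item[\textup{(iii)}] For every ball $K_1$, w.o.p.\ $\int_{1+\delta}^{T-1}\one_{K_0}(X_{t-\delta})\inf_{K_1}q_t\dif t\ge cT$.
\end{itemize}
\end{lem}
\begin{proof}
Let $r\le\delta\wedge t$, and let $\mathcal G$ be generated by $\F_{t-r}$ and the Brownian bridge of $W$ on $[t-r,t]$. The Gaussian vector $\zeta=c_Hr^\alpha\sigma(W_t-W_{t-r})/\Gamma(\alpha+2)$ is independent of $\mathcal G$, and its covariance is of order $r^{2H}$. For $0\le u\le r$, the variable $\sigma B_{t-r+u}-(u/r)^{\alpha+1}\zeta$ is $\mathcal G$-measurable. By Gronwall's lemma,
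\begin{equation}\label{Phi}
X_t=\Phi(\zeta),\qquad \Phi\text{ is }\mathcal G\text{-measurable},\qquad\Lip(\Phi-\mathrm{id})\le e^{Lr}-1\le\tfrac12 .
\end{equation}
Thus the density of $X_t$ given $\mathcal G$ is within a factor $1+O(r)$ of the density of $\zeta$ composed with $\Phi^{-1}$. This proves (i) and (ii).

Now take $r=\delta$. We have $|\Phi(0)|\le|X_t|+2|\zeta|$, and $\PP(|\zeta|>C)\le\frac1{10}$ for a suitable $C$. Hence $\inf_{K_1}q_t\ge c\,(\PP(X_t\in K_0|\F_{t-\delta})-\frac1{10})$. By Lemma~\ref{moments}, w.o.p.\ $Q_t=\one_{K_0}(X_{t-\delta})\one_{K_0}(X_t)$ has integral at least $T/2$. Lemma~\ref{conc} with $a=1$ gives $\int\bar Q_t\dif t\ge T/5$, and (iii) follows.
\end{proof}

\section{Local equilibrium and the information operator}\label{local}
We show that, at the space scale $h$ and the time scale $\tau$, the trajectory behaves like a fractional Brownian motion with a uniformly distributed starting point.

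Fix $1<a<a'<1/H$ and put $r=h^a$, $r'=h^{a'}$. The ratios $r/h$, $r'/r$ and $\tau/r'$ are all at most $T^{-c}$. Define
\begin{gather*}
m_t=X_{t-r}+\sigma\E[B_t-B_{t-r}|\F_{t-r}],\\
G_t=\sigma\big(\E[B_t|\F_{t-r'}]-\E[B_t|\F_{t-r}]\big),\qquad N_t=\sigma\big(B_t-\E[B_t|\F_{t-r'}]\big).
\end{gather*}
Let $\gamma$ be the density of $G_t$ on $\TT$. It is a periodized Gaussian of width of order $r^H$. Distinguishing whether $|x|\le r^H\log T$ or not, we see that
\begin{equation}\label{flat}
\gamma(x+x')=(1+O(T^{-c}))\gamma(x)+\text{negligible}\qquad\text{for }|x'|\le Cr'^H\log T .
\end{equation}
The role of the occupation density is played by
\[
p(y)=\int_I\gamma(y-m_t)\dif t .
\]
Put $\bar p=p+\rho$, $\innp{g,v}_p=\int_\TT gv\,p$ and $\np g^2=\int_\TT g^2\bar p$. Then $1\le\bar p\le T^C$, and $\bar p(y')/\bar p(y)=1+O(T^{-c})$ for $|y-y'|\le hS^C$.

\begin{lem}\label{LE}
Let $y\in\TT$ and $0\le u\le\tau S^C$. Let $F:\TT^2\to[-1,1]$ be $h^{-1}$-Lipschitz, with $F(x,x')=0$ for $|x-y|>h\log T$. Then w.o.p., uniformly in $y,u,F$,
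\[
\Big|\int_IF(X_t,X_{t+u})\dif t-p(y)\int_\TT\E F(x,x+\sigma B_u)\dif x\Big|\le T^{-c}h^d\,\bar p(y).
\]
\end{lem}
\begin{proof}
We may assume $F\ge0$. Put $X^*_t=m_t+G_t+N_t$ and
\[
Z_t=\sigma\big(B_{t+u}-B_t-\E[B_{t+u}-B_t|\F_{t-r'}]\big).
\]
Then $X_t-X_t^*=\int_{t-r}^tb(X_s)\dif s$. The conditional expectation in $Z_t$ is Gaussian, with standard deviation at most $Cur'^{H-1}\le hT^{-c}$. Hence $X_t-X^*_t$ and $X_{t+u}-X_t-Z_t$ are $O(hT^{-c})$ in every $L^q(\PP)$. By Fubini's theorem and Markov's inequality, w.o.p.
\[
|F(X_t,X_{t+u})-F(X^*_t,X_t^*+Z_t)|\le T^{-c}\one\{|X_t^*-y|\le2h\log T\}
\]
outside a set of times of measure at most $h/T$.

Let $F^*$ be either $F$ or the indicator of $\{|x-y|\le 2h\log T\}$. The $\sigma$-field $\F_{t-r}$, the vector $G_t$ and the pair $(N_t,Z_t)$ are independent, and $|N_t|\le r'^H\log T$ w.o.p. Integrating first over $G_t$ and using \eqref{flat}, we get
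\[
\E[F^*(X_t^*,X_t^*+Z_t)|\F_{t-r}]=(1+O(T^{-c}))\,\gamma(y-m_t)\int\E F^*(x,x+Z_t)\dif x+\text{negligible}.
\]
In the last integral, $Z_t$ may be replaced by $\sigma(B_{t+u}-B_t)$ with an error at most $T^{-c}h^d$. It remains to apply Lemma~\ref{conc} with lag $2r$ and with $a$ a small negative power of $T$. The additive error is at most $T^{-c}h=T^{-c}h^d\rho$.
\end{proof}

\begin{lem}\label{occ}
Let $K_1$ be a ball. W.o.p.\ $cT\le p\le CT$ on $K_1$. If $T\to\infty$ and $\norm{b-b_0}_\infty\to0$, then $\sup_{K_1}|p/T-p_0|\to0$ in probability and in mean.
\end{lem}
\begin{proof}
Let $\varpi_h$ be a nonnegative smooth mollifier of width $h$. Evaluate $\int_I\varpi_h(X_t-y)\dif t$ once by Lemma~\ref{LE}, and once by Lemma~\ref{conc} with lag $\delta$. Since $Th^d\ge T^c$, we find that w.o.p.
\[
p(y)=\int_I(\varpi_h*q_t)(y)\dif t+O(T^{1-c}),\qquad y\in K_1 .
\]
Lemma~\ref{dens} now gives the two bounds. It also gives, for every small $\delta$,
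\begin{equation}\label{equi}
T^{-1}|p(y)-p(y')|\le C\delta+C_\delta|y-y'|+o(1).
\end{equation}

For the drift $b_0$, the pair formed by $X_t$ and the past of the noise is a Feller process, and all its invariant measures give the same stationary ergodic law for $X$ \cite{Hai}. Consider this pair under the drift $b$, at a time $t$ chosen uniformly in $[0,T]$. Its laws are tight by Lemma~\ref{moments}. On bounded time intervals, the solutions with drifts $b$ and $b_0$ differ by $O(\norm{b-b_0}_\infty)$. So the Krylov--Bogoliubov argument shows that every limit law is invariant for $b_0$. Therefore $X_{t+\cdot}$ converges in law to the stationary solution $X^0$. For bounded Lipschitz $\phi$ and any $s>0$, it follows that
\[
\limsup\E\Big|\frac1T\int_0^T\phi(X_t)\dif t-\E\phi(X_0^0)\Big|\le\E\Big|\frac1s\int_0^s\phi(X^0_t)\dif t-\E\phi(X_0^0)\Big|.
\]
The right side tends to $0$ as $s\to\infty$. Thus $p/T$ converges weakly, in probability, to the law of $X^0_0$. By \eqref{equi} and the two bounds, this law has a continuous positive density and the convergence is uniform on $K_1$. The upper bound, together with $p\le T^C$, gives convergence in mean.
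\end{proof}

Fix a smooth nonincreasing function $\chi$ of $|\xi|$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Let $\sk_\ell$ be the kernel of $\chi(\ell D)$, so that $v=\sk_\ell*v$ for $v\in V_{1/\ell}$. Let $P_ug=\E g(\cdot+\sigma B_u)$.

We call an even multiplier $a(D)$ \emph{local} if its kernel has total variation at most $S^C$, and negligible total variation outside the ball of radius $hS^C$. Examples are $P_u$ with $|u|\le\tau S^C$, the multipliers supported in $\{|\xi|\le CS/h\}$ with $|\nabla^ja|\le C_j(hS)^j$ for all $j\ge0$, and products of these. Since $\bar p$ varies slowly, Schur's test shows that $\bar p^{\pm1/2}a(D)\bar p^{\mp1/2}-a(D)$ has norm at most $T^{-c}$ on $L^2(\TT)$. Consequently,
\begin{equation}\label{loc}
\begin{gathered}
\np{a(D)g}\le(\sup|a|+T^{-c})\np g,\\
|\innp{a(D)g,v}_p-\innp{g,a(D)v}_p|\le T^{-c}\np g\np v .
\end{gathered}
\end{equation}

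\begin{prop}\label{LT}
W.o.p., for all $g,v\in V_{2S/h}$ and $|u|\le\tau S^C$,
\[
\Big|\int f_g(t)f_v(t+u)\dif t-\innp{P_ug,v}_p\Big|\le T^{-c}\np g\np v .
\]
In particular, $\norm{f_v}^2+\rho\norm v^2=(1+o(1))\np v^2$ and $[v]\le C\np v$.
\end{prop}
\begin{proof}
By \eqref{loc}, we may take $u\ge0$ and replace $\innp{P_ug,v}_p$ by $\innp{g,P_uv}_p$. Let $\sk=\sk_{h/(2S)}$. The difference to be estimated equals $\iint g(y)v(y')E(y,y')\dif y\dif y'$, where
\[
E(y,y')=\int_1^{T-1-u}\sk(X_t-y)\sk(X_{t+u}-y')\dif t-p(y)\int\sk(x-y)\,\E\sk(x+\sigma B_u-y')\dif x .
\]
The kernel $\sk$ is negligible outside the ball of radius $h$, and $u\le T^{-c}h^d\rho$. Lemma~\ref{LE} therefore gives $|E(y,y')|\le S^CT^{-c}h^{-d}\bar p(y)$. Also $\sup_{t\in I}|X_{t+u}-X_t|\le hS^C$ w.o.p., so $E(y,y')$ is negligible for $|y-y'|>3hS^C$. Schur's test, applied to $E(y,y')/\sqrt{\bar p(y)\bar p(y')}$, gives the estimate. The last assertions follow from the case $u=0$ and Lemma~\ref{sector}.
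\end{proof}

We next prove a converse to the bound $[v]\le C\np v$. Let $c_v$ be the mean of $v$ over $K_0$ if $\alpha>0$, and let $c_v=0$ if $\alpha\le0$. In both cases $|c_v|\le C\norm v\le C[v]$.

\begin{lem}\label{coer}
There is a constant $C_0$ such that w.o.p.\ $\np{v-c_v}\le S^{C_0}[v]$ for all $v\in V$. Moreover, $\np{v-c_v}\prec[v]$ uniformly in $v\in V'$, and uniformly in $v\in V$ if $\alpha>0$.
\end{lem}
\begin{proof}
\emph{Case 1: $\alpha\le0$.} Take $u=\tau$ for $V'$, and $u=\tau S^{-2/H}$ for $V$. On the space in question, the multiplier of $1-P_{u'}$ is $O(S^{-2})$ for $0\le u'\le u$. By Proposition~\ref{LT} and \eqref{loc}, $\norm{f_v(\cdot-u')-f_v}=o(\np v)$. So the moving average $F(\partial)f_v$, with $F(z)=(1-e^{-uz})/(uz)$, differs from $f_v$ by $o(\np v)$. It vanishes after time $T$, and $|F|\le C(\tau/u)|J|$ by \eqref{size}. Lemma~\ref{sector} now gives $\np v\le C(\tau/u)[v]$.

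\emph{Case 2: $\alpha>0$.} Since $|1-e^{-uz}|\le C(1+u)|J(z)|$, Lemma~\ref{sector} gives
\begin{equation}\label{incr}
\int_{1+u}^{T-1}\big(v(X_t)-v(X_{t-u})\big)^2\dif t\le C(1+u)^2[v]^2 .
\end{equation}
Write $v_0=v-c_v$. Let $K_1$ be the $1$-neighbourhood of $K_0$, and let $\mathsf q(v)=\int_{K_1}v_0^2+T^{-1}\norm v^2$. This is a deterministic positive definite form on $V$. From $v_0=\sk_{h/S}*v_0$ we get $\sup_{K_0}v_0^2\le C(S/h)^d\mathsf q(v)\le T^{1-c}\mathsf q(v)$. Apply Lemma~\ref{conc}, with lag $\delta$ and in the Euclidean space $(V,\mathsf q)$, to the suitably normalized quadratic forms
\[
\one_{K_0}(X_{t-\delta})\one_{K_0}(X_t)\big(v(X_t)-v(X_{t-\delta})\big)^2\qquad\text{and}\qquad\one_{K_0}(X_t)v_0(X_t)^2 .
\]
The conditional mean of the first is at least $\one_{K_0}(X_{t-\delta})\inf_{K_0}q_t\int_{K_0}v_0^2$. That of the second is at most $C\int_{K_0}v_0^2$. By Lemma~\ref{dens}(iii) and \eqref{incr}, w.o.p.\ for all $v\in V$,
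\[
\int_I\one_{K_0}(X_t)v_0(X_t)^2\dif t\le CT\int_{K_0}v_0^2+T^{1-c}\mathsf q(v)\le C[v]^2+CT^{1-c}\mathsf q(v).
\]

Divide $I$ into intervals of length between $\Lambda$ and $2\Lambda$. For $t$ in one of them, average the inequality $v_0(X_t)^2\le2(v(X_t)-v(X_s))^2+2v_0(X_s)^2$ over the times $s$ of the same interval with $X_s\in K_0$. Then integrate in $t$. Lemma~\ref{moments} and \eqref{incr} give
\[
\norm{f_{v_0}}^2\le C\Lambda^2[v]^2+CT^{1-c}\mathsf q(v).
\]
By Lemma~\ref{occ}, $T\mathsf q(v)\le C\np{v_0}^2+[v]^2$. Also $\rho\norm{v_0}^2\le C(\log T)^d[v]^2$. Proposition~\ref{LT} now yields $\np{v_0}^2\le C\Lambda^2[v]^2+T^{-c}\np{v_0}^2$, which proves the claim.
\end{proof}

Let $\nu_\xi$ be the symmetric $2H$-stable law with $\int e^{\mi\omega s}\nu_\xi(\mathrm d\omega)=\exp(-|s|^{2H}|\sigma^\top\xi|^2/2)$. This is the spectral measure of $t\mapsto e^{\mi\innp{\xi,\sigma B_t}}$. For a function $F$ of $\omega$, write $F^\sharp(\xi)=\int F\dif\nu_\xi$. The formula for the fractional moments of a stable law gives
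\begin{equation}\label{stable}
(|\omega|^{2\alpha})^\sharp(\xi)=\frac{\Gamma(\frac1{2H})}{\Gamma(2-2H)\sin\pi H}\Big(\frac{|\sigma^\top\xi|^2}2\Big)^{1-\frac1{2H}}=c_H^2\,\II(\xi).
\end{equation}
Put
\[
\se=\big(|\omega|^{2\alpha}A_n(\mi\omega)\big)^\sharp,\qquad\su=\big(|\omega|^{2\alpha}|A_n(\mi\omega)|^2\big)^\sharp .
\]
The function $\se$ is real, because $\nu_\xi$ is symmetric, and it is bounded below by a positive constant on bounded sets. The function $F=|\omega|^{2\alpha}A_n(\mi\omega)$ satisfies $|\omega^jF^{(j)}|\le C_j$. Since the laws $\nu_\xi$ are dilates of one another, it follows that $|\xi|^j|\nabla^j\se|\le C_j$. Also $\su\le C(1+|\xi|^{1/H-2})$.

We call $g\in V$ \emph{oscillating} if all its frequencies satisfy $|\xi|\ge1/(hS)$. At these frequencies the Fourier coefficients of $\gamma$, and hence those of $p$, are negligible. Therefore
\begin{equation}\label{const}
\innp{g,1}_p/\np g\ \text{ is negligible for oscillating }g.
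\end{equation}

\begin{prop}\label{symbol}
Fix $N\ge1$. W.o.p., for all oscillating $g$ and all $v\in V$, both $\EE(f_g,f_v)$ and $\EE(f_v,f_g)$ differ from $\innp{\se(hD)g,v}_p$ by at most $S^{-N}\np g[v]$. Moreover, $|\innp{w,f_g}|\le S^{-N}T^{-1/2}\np g$.
\end{prop}
\begin{proof}
\emph{Step 1: Localizing the time frequency.} For a large $N'$, let $\vartheta(\omega)=\chi(S^{-N'}\omega)-\chi(S^{N'}\omega)$, and let $\Theta$ be the time filter with multiplier $\vartheta(\tau\omega)$. Suppose that $|\omega^jF^{(j)}|\le C_jS^C$ on the support of $\vartheta$, for all $j$. Then $\vartheta F$ is the Fourier transform of a kernel of $L^1$ norm at most $S^C$, with negligible mass outside $\{|s|\le S^{N'+1}\}$. Integrating Proposition~\ref{LT}, with $u=\tau s$, against this kernel gives
\begin{equation}\label{band}
\frac1{2\pi}\int(\vartheta F)(\tau\omega)\,\hat f_g\,\overline{\hat f_v}\dif\omega=\innp{(\vartheta F)^\sharp(hD)g,v}_p+O(T^{-c})\np g\np v .
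\end{equation}
Put $N''=N+C_0+1$. A stable law has a bounded density and power tails. We can therefore choose $N'$ so that $\nu_\xi(\vartheta\ne1)\le S^{-2N''}$ for $1/(2S)\le|\xi|\le2S$. An oscillating $g$ is unchanged by $\chi(hD/S)-\chi(2hSD)$. Hence, by \eqref{loc}, if $|\omega^jF^{(j)}|\le C_j$ for all $j$, then
\begin{equation}\label{drop}
\np{((1-\vartheta)F)^\sharp(hD)g}\le CS^{-2N''}\np g .
\end{equation}
Take $F=1$ and $v=g$ in \eqref{band}, and compare with Proposition~\ref{LT} at $u=0$. We obtain
\begin{equation}\label{theta}
\norm{f_g-\Theta f_g}^2\le\frac1{2\pi}\int(1-\vartheta(\tau\omega))|\hat f_g|^2\dif\omega\le CS^{-2N''}\np g^2 .
\end{equation}
Since $|\hat w(\omega)|\le C(T|\omega|)^{\alpha-1}$, we have $\norm{\Theta w}\le T^{-1/2-c}$. Together with \eqref{theta}, this proves the last assertion.

\emph{Step 2: The form $\EE$.} By \eqref{theta} and Lemma~\ref{sector}, replacing $f_g$ by $\Theta f_g$ in either argument of $\EE$ costs at most $CS^{-N''}\np g[v]$. The function $f_g$ vanishes after time $T-1$, so $\partial^\alpha\Theta f_g$ and $U\Theta f_g$ are negligible in $L^2(T,\infty)$, relative to $\np g$. We may thus integrate over the whole time axis. By Plancherel's theorem, it remains to evaluate
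\[
\frac1{2\pi}\int\vartheta(\tau\omega)|\omega|^{2\alpha}A(\pm\mi\omega)\,\hat f_g\,\overline{\hat f_v}\dif\omega .
\]
Write $f_v=f_{v-c_v}+c_v\one_I$. The second part contributes $O(T^{-c})\np g[v]$, because $|\hat\one_I(\omega)|\le2/|\omega|$. For the first part, note that $A(\mi\omega)=(1+O(T^{-c}))\tau^{2\alpha}A_n(\mi\tau\omega)$ on the domain of integration. By \eqref{band}, \eqref{drop} and Lemma~\ref{coer}, its contribution is
\[
\innp{\se(hD)g,v-c_v}_p+O(S^{C_0-2N''})\np g[v].
\]
Finally, $c_v$ may be removed by \eqref{const}.
\end{proof}

\section{Asymptotic expansion and normality}
Define
\[
\Pi=\chi(hSD),\qquad\Pi'=k(hD)-\Pi,\qquad\mathsf G=\se(hD)^{-1}\Pi' .
\]
These multipliers are local and have bounded symbols. The operators $\Pi'$ and $\mathsf G$ produce oscillating functions. Let $g_y$ be the kernel of $\mathsf G$ centered at $y$. It is negligible outside the ball of radius $hS^2$ around $y$. Put
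\[
M(v)=c_H\sigma\int_0^TUf_v\dif W,\qquad\sM(y)=M(g_y),\qquad\mathsf v=\frac{c_H^2\tr(\sigma\sigma^\top)}{(2\pi)^d}\int\frac{k^2\,\su}{\se^2}\dif\xi .
\]
The map $M$ is linear on a finite-dimensional space, so it can be evaluated at random $v$.

\begin{lem}\label{noise}
\begin{itemize}
\item[\textup{(i)}] There is a constant $C_1$ such that w.o.p.\ $|M(v)|\le S^{C_1}h^{-d_H/2}[v]$ for all $v\in V$, and $|M(v)|\le S^{-c}h^{-d_H/2}[v]$ for all $v\in V'$.
\item[\textup{(ii)}] Uniformly in $y\in K$,
\[
\E|\sM(y)|^2\le h^{-d_H}\big(\mathsf v\,\E p(y)+o(T)\big),\qquad\E|\sM(y)|^4\le C(Th^{-d_H})^2 .
\]
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1: Low time frequencies for $\alpha>0$.} Let $\mathsf O$ be the time spent by $X$ in a ball of radius $\ell$ during an interval of length $u\le1$. By Lemma~\ref{dens}(i), its conditional mean given the past is at most $C\int_0^u\min(1,\ell s^{-H})\dif s\le C\ell u^{1-H}$. Ordering the times and conditioning successively, we get $\E\mathsf O^j\le j!(C\ell u^{1-H})^j$. Thus $\mathsf O\prec\ell u^{1-H}$, simultaneously for all balls and intervals with $\ell,u\ge T^{-C}$.

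Let $f$ be supported on the times of $I$ at which $X$ is in such a ball, and let $1\le\Omega\le T^C$. By the Cauchy--Schwarz inequality,
\[
\int_{|\omega|\le\Omega}|\hat f|^2\dif\omega\le C\norm{\Omega\one_{[0,1/\Omega]}*f}^2\prec\ell\,\Omega^H\norm f^2 .
\]
Since $|U(\mi\omega)|^2\le C(1+|\omega|)^{1-2H}$, a dyadic summation gives
\begin{equation}\label{low}
\int_{|\omega|\le\Omega}|U(\mi\omega)\hat f|^2\dif\omega\prec\ell\,\Omega^{1-H}\norm f^2 .
\end{equation}
With $\Omega=\ell^{-1/H}$, this implies $\norm{Uf}^2\prec\ell^{2-1/H}\norm f^2$.

\emph{Step 2: Proof of} (i). Take $\ell=h/S$ for $V$, and $\ell=hS/2$ for $V'$. Put $\sk^y=\sk_\ell(\cdot-y)$. Then
\[
|M(v-c_v)|^2=\Big|\int(v-c_v)(y)M(\sk^y)\dif y\Big|^2\le\np{v-c_v}^2\int_\TT\frac{|M(\sk^y)|^2}{\bar p(y)}\dif y .
\]
The exponential martingale inequality, applied on dyadic ranges of the bracket, gives $|M(\sk^y)|^2\prec1+\norm{Uf_{\sk^y}}^2$. Proposition~\ref{LT} gives $\norm{f_{\sk^y}}^2\le C\ell^{-d}\bar p(y)$. For every $\varepsilon>0$, the function $\sk^y$ is negligible outside a ball of radius $\ell T^\varepsilon$. So the last integral is $\prec\ell^{-d_H}$ if $\alpha>0$, by Step 1. It is $\prec h^{2-1/H}\ell^{-d}$ if $\alpha\le0$, by \eqref{size}. Lemma~\ref{coer} now gives the stated bounds for $M(v-c_v)$. If $\alpha>0$, the vector $M(1)$ is Gaussian, and
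\[
|M(c_v)|\prec|c_v|\,\norm{U\one_I}_T\le\norm{Uf_v}_T+\norm{Uf_{v-c_v}}_T\prec[v].
\]

\emph{Step 3: Proof of} (ii). W.o.p.\ $\np{g_y}^2\le CTh^{-d}$. Split $\norm{Uf_{g_y}}^2$ by means of the cutoff $\vartheta(\tau\omega)$. The part with the factor $1-\vartheta$ is $o(Th^{-d_H})$. Indeed, if $\alpha\le0$ or $|\tau\omega|\ge1$, then $|U|^2\le Ch^{2-1/H}$ and \eqref{theta} applies. In the remaining case, use \eqref{low} with $\ell=hS^2$ and $\Omega=2S^{-N'}/\tau$, taking $N'>3/(1-H)$.

For the other part, apply \eqref{band} with $F=|\omega|^{2\alpha}|A_n(\mi\omega)|^2$. On the essential support of $g_y$ we may replace $p$ by $p(y)$. Since $(\vartheta F)^\sharp\le\su$ and the symbol of $\Pi'$ lies between $0$ and $k(h\xi)$, we find that w.o.p.
\[
\norm{Uf_{g_y}}^2\le h^{-d_H}\Big(\frac{p(y)}{(2\pi)^d}\int\frac{k^2\su}{\se^2}\dif\xi+o(T)\Big).
\]
Here Fourier sums have been replaced by integrals. By Poisson summation, this causes a negligible error for local kernels. The left side is always at most $T^C$. It\^o's isometry and the Burkholder--Davis--Gundy inequality give (ii).
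\end{proof}

Let $b^\circ$ be the function $\chi(\cdot/\log T)\,b$, regarded as a function on $\TT$.

\begin{prop}\label{expansion}
If $\kappa$ is small enough, then uniformly in $b\in\Sigma(\beta,L)$,
\[
\E\big\Vert\hat b_T-b-(k(hD)-1)b^\circ-\sM/\bar p-\sigma\Xi_T\big\Vert^2_{L^2(K)}=o(\varphi_T^2).
\]
\end{prop}
\begin{proof}
We treat one coordinate and omit its index. Let $b^V$ be the orthogonal projection of $b^\circ$ on $V$. Put $\Delta=\tilde b-b^V$ and $\mathsf r=b(X)\one_{[0,T]}-f_{b^V}$. By \eqref{system} and Lemma~\ref{white}, for all $v\in V$,
\begin{equation}\label{error}
\EE(f_\Delta,f_v)+\rho\innp{\Delta,v}=M(v)+\EE(\mathsf r,f_v)-\rho\innp{b^V,v}+\int_1^T(Uf_v)\Upsilon\dif t .
\end{equation}
By Lemma~\ref{sector}, the last three terms are bounded together by $\mathsf R\,[v]$, where
\[
\mathsf R=C\big(\norm{\mathsf r}+\rho^{1/2}\norm{b^V}+\sup|A|^{1/2}\norm\Upsilon_{L^2(1,T)}\big).
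\]
The $W^{\beta,2}(\TT)$ norm of $b^\circ$ is at most $(\log T)^C$. Lemmas \ref{moments} and \ref{dens}(i) then give $\E\norm{\mathsf r}^2\le C+T(h/S)^{2\beta}(\log T)^C$. Hence $\E\mathsf R^2\le S^{-1}h^{-d_H}$. Put $\mathsf R'=\mathsf R+S^{-c}h^{-d_H/2}$, with $c$ from Lemma~\ref{noise}(i).

We shall show that the $L^2(K)$ norm in the statement is $\prec T^{-1/2}\mathsf R'$. This suffices. Indeed, \eqref{error} with $v=\Delta$ shows that this norm has fourth moment at most $T^C$, so the exceptional events do not matter.

\emph{Step 1: A rough bound.} Taking $v=\Delta$ in \eqref{error}, and using Lemmas \ref{coer} and \ref{noise}, we obtain
\begin{equation}\label{rough}
[\Delta]+\np{\Delta-c_\Delta}\le S^{C_2}\mathsf R'.
\end{equation}
The constant $C_2$ does not depend on $N$. We use Proposition~\ref{symbol} with $N=2C_2+1$.

\emph{Step 2: Low frequencies.} For $v\in V$ we have $\Pi v-v=(\Pi-1)(v-c_v)$, and so
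\begin{equation}\label{Pi}
[\Pi v]\le[v]+C\np{v-c_v}.
\end{equation}
The same holds with $\Pi^2$ in place of $\Pi$. The function $g=(1-\Pi)\Delta$ is oscillating, $\np g\le C\np{\Delta-c_\Delta}$, and
\[
\EE(f_\Delta,f_{\Pi^2\Delta})+\rho\innp{\Delta,\Pi^2\Delta}-[\Pi\Delta]^2=\EE(f_g,f_{\Pi^2\Delta})-\EE(f_{\Pi\Delta},f_{\Pi g}).
\]
By Proposition~\ref{symbol}, \eqref{const} and \eqref{rough}, the right side equals
\[
\innp{\se(hD)g,\Pi^2(\Delta-c_\Delta)}_p-\innp{\Pi\,\se(hD)g,\Pi(\Delta-c_\Delta)}_p+O(\mathsf R'^2).
\]
This is $O(\mathsf R'^2)$ by \eqref{loc}. Now take $v=\Pi^2\Delta\in V'$ in \eqref{error}. We get $[\Pi\Delta]^2\le\mathsf R'[\Pi^2\Delta]+C\mathsf R'^2$. By \eqref{Pi} and Lemma~\ref{coer}, $[\Pi^2\Delta]\prec[\Pi\Delta]$. Therefore, with $c'=c_{\Pi\Delta}$,
\begin{equation}\label{lowpart}
\np{\Pi\Delta-c'}\prec[\Pi\Delta]\prec\mathsf R'.
\end{equation}

\emph{Step 3: Middle frequencies.} Let $\phi\in L^2(K)$ have norm one, and take $v=\mathsf G(\phi/\bar p)$ in \eqref{error}. By Lemma~\ref{occ} and \eqref{loc}, $[v]\le C\np v\le CT^{-1/2}$ and $\norm v\le C/T$. Proposition~\ref{symbol}, \eqref{const} and \eqref{loc} give
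\[
\EE(f_\Delta,f_v)=\innp{\phi/\bar p,\Pi'\Delta}_p+O(T^{-1/2}\mathsf R').
\]
Both $\rho\innp{\Delta,v}$ and $\rho\innp{\phi/\bar p,\Pi'\Delta}$ are bounded by $C\rho^{1/2}T^{-1}[\Delta]\le T^{-1/2}\mathsf R'$. Also $M(v)=\innp{\phi,\sM/\bar p}$. Taking the supremum over $\phi$, we obtain
\begin{equation}\label{midpart}
\norm{\Pi'\Delta-\sM/\bar p}_{L^2(K)}\le CT^{-1/2}\mathsf R'.
\end{equation}

\emph{Step 4: The constant.} With $g$ as in Step 2,
\[
\int_Iw\,\big(\mathrm dX-\tilde b(X)\dif t\big)=\sigma\Xi_T-c'+\innp{w,\ \mathsf r-f_{\Pi\Delta-c'}-f_g}.
\]
The last term is $\prec T^{-1/2}\mathsf R'$, by \eqref{lowpart} and the last assertion of Proposition~\ref{symbol}. On the other hand, $k(hD)\tilde b=k(hD)b^\circ+\Pi\Delta+\Pi'\Delta$. Add the two identities, and use \eqref{lowpart}, \eqref{midpart} and $\bar p\ge cT$ on $K$. This completes the proof.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{global}.}
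Since $k(hD)$ is local, \eqref{class} gives $\norm{(k(hD)-1)b^\circ}_{L^2(K)}\le Ch^\beta$. Lemmas \ref{occ} and \ref{noise}(ii) give $\E\norm{\sM/\bar p}^2_{L^2(K)}\le C\varphi_T^2$. The bound follows from Proposition~\ref{expansion}. The limit theorem follows because \eqref{elbow} means that $\varphi_T=o(T^{H-1})$. \hfill$\Box$

\section{The minimax constant}
The lower bound requires the Fisher information of small bumps. Fix $\ell>0$. Let $x_j$ run over the points of $\ell h\mathbb Z^d$ such that $x_j+[0,\ell h]^d\subset K$, and put $p_j=p_0(x_j)$.

\begin{lem}\label{bump}
Let $\psi\in C_c^\infty((0,\ell)^d)$ have vanishing moments of all orders less than $m$, where $m=m(H,d,\beta)$ is large enough. Put $\psi_j=\psi((\cdot-x_j)/h)$ and $f_j=\psi_j(X)\one_{[0,T]}$. Suppose that $b=b_0+\theta+g$, with $\theta\to0$, $\norm g_\infty\le Ch^\beta$ and $\Lip g\le1$. Then, uniformly in such $b$,
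\[
c_H^{-2}\sum_jp_j^{-2}\,\E\norm{\partial^\alpha f_j}^2=Th^{1/H-2}\Big(\innp{\II(D)\psi,\psi}\,h^d\sum_jp_j^{-1}+o(1)\Big).
\]
\end{lem}
\begin{proof}
Put $\mathsf C(s)=T^{-1}\sum_jp_j^{-2}\,\E\int f_j(t)f_j(t+\tau s)\dif t$. By Lemmas \ref{LE} and \ref{occ}, for every fixed $s\ge0$,
\begin{equation}\label{corr}
\mathsf C(s)=\innp{P_s\psi,\psi}\,h^d\sum_jp_j^{-1}+o(1).
\end{equation}
This settles the case $\alpha=0$. Otherwise, $|\omega|^{2\alpha}$ is a constant multiple of $\int_0^\infty(1-\cos\omega s)s^{-2H}\dif s$ if $\alpha>0$, and of $\int_0^\infty\cos(\omega s)s^{-2H}\dif s$ if $\alpha<0$. Accordingly, $\sum_jp_j^{-2}\E\norm{\partial^\alpha f_j}^2/(Th^{1/H-2})$ is the same multiple of
\[
\int_0^\infty(\mathsf C(0)-\mathsf C(s))s^{-2H}\dif s\qquad\text{or}\qquad\int_0^\infty\mathsf C(s)s^{-2H}\dif s .
\]
By \eqref{stable}, the lemma follows if we may insert \eqref{corr} in these integrals. For $\alpha>0$ this is justified by dominated convergence. Indeed, $\sum_j(\psi_j(x)-\psi_j(x'))^2\le C\min(1,|x-x'|^2/h^2)$, which gives $0\le\mathsf C(0)-\mathsf C(s)\le C\min(1,s)$.

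Let $\alpha<0$. Put $r_*=\tau/h$ and $\mu=h^{\beta-1}r_*=h^{\beta+1/H-2}\le h$. For $u\le r_*\wedge t$, let $X'$ solve \eqref{model} on $[t-u,t]$ with drift $b_0+\theta$, starting from $X_{t-u}$. Then $|X_t-X'_t|\le Ch^\beta u$. For $X'$, the map $\Phi$ of \eqref{Phi} and its inverse have bounded derivatives of all positive orders. So the derivatives of order $m$ of the conditional density of $X_t'$ are $O(u^{-H(d+m)})$. Taylor's formula and the vanishing moments give
\begin{equation}\label{cancel}
|\E[\psi_j(X_t)|\F_{t-u}]|\le C\min\big(1,(\tau/u)^{Hm}\big)+C\mu\,\PP\big(|X_t-x_j|\le Ch\,\big|\,\F_{t-u}\big).
\end{equation}

Write $f_j=f_j\one_{[0,r_*)}+e_j+e'_j$, where $e_j(t)=\E[\psi_j(X_t)|\F_{t-r_*}]\one_{[r_*,T]}(t)$. We use the triangle inequality for the norm $(\sum_jp_j^{-2}\E\norm{\partial^\alpha\cdot}^2)^{1/2}$. The first part contributes $O(1)$, while $Th^{1/H-2}\to\infty$.

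For the second part, let $\pi_j(t)$ be the conditional probability in \eqref{cancel} with $u=r_*$. We have $\sum_j\pi_j(s)\le C$, and $\E[\pi_j(t)|\F_{s-r_*}]\le Ch^d$ for $t\ge s+1$ by Lemma~\ref{dens}(i). Hence, for large $m$,
\[
\sum_j\E\norm{\partial^\alpha e_j}^2=C\sum_j\iint\frac{\E[e_j(s)e_j(t)]}{|t-s|^{2H}}\dif s\dif t\le1+C\mu^2T(1+h^dT^{1-2H}).
\]
This is $o(Th^{1/H-2})$, because $Th^{2\beta+d_H}$ is constant.

Finally, let $\mathsf C'$ be defined like $\mathsf C$, with $e'_j$ in place of $f_j$. We have $\sup|e_j|\to0$ and $\sum_j\E|e'_j(t)|\le C$, so $\mathsf C'$ also satisfies \eqref{corr}. It vanishes for $s>1/h$, since $\E[e'_j(t)|\F_{t-r_*}]=0$. For $s\le1/h$, conditioning on the earlier time and using \eqref{cancel} gives
\[
|\mathsf C'(s)|\le C\min(1,s^{-Hm})+C\mu\le C\min(1,1/s).
\]
Dominated convergence applies again.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
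Define the measure
\[
\mathsf m(\mathrm d\xi)=\frac{\tr(\sigma\sigma^\top)}{(2\pi)^d}\Big(\int_K\frac{\mathrm dx}{p_0(x)}\Big)\frac{\mathrm d\xi}{\II(\xi)}.
\]
By homogeneity, $\int_{|\xi|\le1}|\xi|^s\dif\mathsf m=\mathsf Vd_H/(d_H+s)$ for $s\ge0$. Let $k_0=(1-|\xi|^\beta)_+$, and choose $h_*$ so that
\begin{equation}\label{balance}
R^2\,Th^{2\beta+d_H}=\int|\xi|^\beta k_0\dif\mathsf m=\frac{\mathsf V\beta d_H}{(\beta+d_H)(2\beta+d_H)}.
\end{equation}
The first term of \eqref{rT} is then equal to
\begin{equation}\label{pinsker}
\frac1{Th^{d_H}}\int k_0\dif\mathsf m=R^2h^{2\beta}+\frac1{Th^{d_H}}\int k_0^2\dif\mathsf m .
\end{equation}

\emph{Step 1: Upper bound.} Choose $k\ge k_0$, so that $|1-k(\xi)|\le|\xi|^\beta$. Let $T\to\infty$, $\eta\to0$ and $b=b_0+\theta+g\in\mathcal B_\eta$ along an arbitrary sequence. We estimate the three terms of Proposition~\ref{expansion}.

The kernel of $k(hD)$ decays rapidly and reproduces polynomials, and $b_0$ is smooth. So $(k(hD)-1)b^\circ$ differs negligibly on $K$ from $(k(hD)-1)g$, whose norm is at most $Rh^\beta$. By Lemma~\ref{occ} and the fourth moment bound of Lemma~\ref{noise}, we may replace $\sM/\bar p$ by the centered field $\sM/(Tp_0)$, with a mean square error $o(\varphi_T^2)$.

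The only cross term left is the one between $\Xi_T$ and $\int_K\sM/(Tp_0)$. For $\phi\in C_c^\infty(K)$, the variable $\int\phi\,\sM=M(\mathsf G\phi)$ is negligible in mean square. Approximating $1/p_0$ by such functions in $L^2(K)$, we see that the cross term is $o(\varphi_TT^{H-1})=o(r_T)$. Therefore
\[
\E\norm{\hat b_T-b}^2_{L^2(K)}\le R^2h^{2\beta}+\frac{\mathsf v}{Th^{d_H}}\int_K\frac{\mathrm dx}{p_0}+\lambda_H|K|\tr(\sigma\sigma^\top)T^{2H-2}+o(r_T).
\]

Now let $n\to\infty$. Then $A_n(\mi\omega)\to1$ for $\omega\ne0$, with $|A_n|\le1$ if $\alpha\le0$ and $|A_n|\le(1+1/|\omega|)^{2\alpha}$ if $\alpha>0$. By \eqref{stable}, both $\se$ and $\su$ converge to $c_H^2\II$. We check that $\su/\se^2$ has an integrable majorant on bounded sets that does not depend on $n$.
\begin{itemize}
\item If $\alpha\le0$, then $\su\le\se/\sin\pi H$, and $\se\ge c$ uniformly in $n$.
\item If $\alpha>0$, then $|A_n(\mi\omega)|$ decreases with $|\omega|$, and $|\omega|^{2\alpha}|A_n(\mi\omega)|$ increases. Compare with their values at $\omega=|\xi|^{1/H}$. Since $\nu_\xi$ has moments of orders $\pm2\alpha$, we get $\su/\se^2\le C|\xi|^{1/H-2}$.
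\end{itemize}
Thus $\mathsf v\int_Kp_0^{-1}\to\int k^2\dif\mathsf m$. Letting $k$ decrease to $k_0$ and using \eqref{pinsker}, we conclude that $\lim_{\eta\to0}\limsup_T\mathcal R_T(\eta)/r_T\le1$.

\emph{Step 2: The prior.} Fix $\eta>0$, a small $\varepsilon>0$, a function $\zeta\in C_c^\infty((0,1)^d;[0,1])$ and a large $\ell$. Let $\phi_\xi$, $\xi\in(2\pi/\ell)\mathbb Z^d$, be the real trigonometric orthonormal basis of $L^2((0,\ell)^d)$, indexed so that $\phi_\xi$ has frequencies $\pm\xi$. We use only the indices with $\varepsilon\le|\xi|\le1-\varepsilon$, and we put
\[
\psi_\xi=|\xi|^{-2m}|D|^{2m}\big(\zeta(\cdot/\ell)\phi_\xi\big).
\]
These functions satisfy the assumptions of Lemma~\ref{bump}. As $\ell\to\infty$, their Fourier transforms concentrate at $\pm\xi$. Hence, uniformly in $\xi$,
\begin{equation}\label{window}
\innp{\psi_\xi,\phi_\xi}\to\int\zeta,\qquad\frac{\innp{\II(D)\psi_\xi,\psi_\xi}}{\II(\xi)}\to\int\zeta^2,\qquad\frac{\norm{|D|^\beta\psi_\xi}^2}{|\xi|^{2\beta}}\to\int\zeta^2 .
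\end{equation}
Let $\mathbf e_i$ be orthonormal eigenvectors of $\sigma\sigma^\top$, with eigenvalues $s_i$. For $\iota=(j,\xi,i)$ define
\[
\psi_\iota=h^{-d/2}\psi_\xi\Big(\frac{\cdot-x_j}h\Big)\mathbf e_i,\qquad\phi_\iota=h^{-d/2}\phi_\xi\Big(\frac{\cdot-x_j}h\Big)\mathbf e_i,\qquad\varsigma_\iota^2=\frac{s_i\,h^{2-1/H}}{Tp_j\,\II(\xi)},
\]
where $\phi_\xi$ is extended by zero. Let
\[
g=\sum_\iota\theta_\iota\psi_\iota,\qquad\theta_\iota=\varsigma_\iota\sqrt{(1-\varepsilon)(|\xi|^{-\beta}-1)}\ Z_\iota .
\]
Here the $Z_\iota$ are independent and have a common smooth, compactly supported density, with mean $0$, variance $1$ and Fisher information at most $1+\varepsilon$. Independently, let the coordinates of $\theta$ in the basis $(\mathbf e_i)$ be independent copies of $T^{(H-1)/2}Z_\iota$. The prior is the law of $b=b_0+\theta+g$.

We always have $\norm g_\infty\le Ch^\beta$ and $\Lip g\le Ch^{\beta-1}$. By \eqref{balance} and \eqref{window}, if $\ell$ and then $T$ are large, the mean of $\norm{|D|^\beta g}^2$ is at most $(1-\varepsilon/2)R^2$. This variable is a quadratic form in $O(h^{-d})$ variables $Z_\iota$. By interpolation between integer orders, it is at most $Ch^d\sum Z_\iota^2$. Its variance is therefore $O(h^d)$. Hence $b\in\mathcal B_\eta$ with prior probability tending to one, and for large $T$ this event depends on $g$ only.

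\emph{Step 3: Lower bound.} The $\phi_\iota$ are orthonormal in $L^2(K)$ and orthogonal to the constants, and $\int_Kg=0$. Given an estimator $\hat b$, let $\hat\theta$ be the mean of $\hat b-b_0$ over $K$, and let $\hat g_\iota=\innp{\hat b-b_0,\phi_\iota}$. By Bessel's inequality,
\[
\norm{\hat b-b}^2_{L^2(K)}\ge|K|\,|\hat\theta-\theta|^2+\sum_\iota\big(\hat g_\iota-\innp{g,\phi_\iota}\big)^2 .
\]
Given $g$, observing $X$ is equivalent to observing $\theta t+\sigma B_t$ on $[0,T]$. This is a Gaussian shift experiment with covariance $\lambda_HT^{2H-2}\sigma\sigma^\top$. By the van Trees inequality \cite{GL}, the conditional Bayes risk of the first term is at least $(1-o(1))\lambda_H|K|\tr(\sigma\sigma^\top)T^{2H-2}$, for every $g$.

In the second term we have $|\innp{g,\phi_\iota}|\le Ch^{\beta+d/2}$, and truncating $\hat g_\iota$ at this level can only decrease the sum. After this truncation, the event $\{b\notin\mathcal B_\eta\}$ contributes $o(\varphi_T^2)$ to its mean. We may also let the estimator depend on $\F_0$. Let $I_\iota$ be the information \eqref{fisher} of $\theta_\iota$, averaged over the prior, and let $I'_\iota$ be the Fisher information of the prior of $\theta_\iota$. The van Trees inequality in the variable $\theta_\iota$ states that
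\[
\E\big(\hat g_\iota-\innp{g,\phi_\iota}\big)^2\ge\frac{\innp{\psi_\xi,\phi_\xi}^2}{I_\iota+I'_\iota},\qquad\text{where}\quad I'_\iota\le\frac{1+\varepsilon}{(1-\varepsilon)\,\varsigma_\iota^2\,(|\xi|^{-\beta}-1)} .
\]
For fixed $\xi$ and $i$, the Cauchy--Schwarz inequality and Lemma~\ref{bump} give
\[
\sum_j\frac1{I_\iota+I_\iota'}\ge\frac{\big(\sum_jp_j^{-1}\big)^2}{\sum_jp_j^{-2}(I_\iota+I'_\iota)}
\ge(1-o(1))\Big(\frac{\innp{\II(D)\psi_\xi,\psi_\xi}}{\II(\xi)}+\frac{1+\varepsilon}{(1-\varepsilon)(|\xi|^{-\beta}-1)}\Big)^{-1}\sum_j\varsigma_\iota^2 .
\]
Sum over $\xi$ and $i$. Let first $T\to\infty$, then $\ell\to\infty$, then $\zeta\uparrow1$, and finally $\varepsilon\to0$. By \eqref{window}, the factor $(\cdots)^{-1}$ tends to $k_0(\xi)$. The weights $Th^{d_H}\sum_{j,i}\varsigma_\iota^2$, placed at the points $\xi$, form Riemann sums for $\mathsf m$. So the Bayes risk of the second term is asymptotically at least \eqref{pinsker}. Hence $\liminf_T\mathcal R_T(\eta)/r_T\ge1$ for every $\eta>0$. Together with Step 1, this proves the theorem. \hfill$\Box$

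\end{document}
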